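# A short proof of partial regularity for convex functionals on BD

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a self-contained proof of Gmeineder's $C^{1,\alpha}$ regularity theorem for minimisers of convex linear growth functionals of the symmetric gradient. We compare the minimiser with its convolution with one fixed smooth kernel. The difference is bounded pointwise by a potential of the linearisation error, and Young's convolution inequality then gives the excess decay. The same argument covers $p$-growth.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be open, $n\ge2$, and let $S$ be the space of symmetric $n\times n$ matrices. Write $\varepsilon\varphi=\frac12(D\varphi+D\varphi^T)$ and $v\odot\xi=\frac12(v\otimes\xi+\xi\otimes v)$.

A map $u\in L^1(\Omega;\mathbb R^n)$ belongs to $BD(\Omega)$ if its distributional symmetric gradient is a finite measure $Eu$. Its Lebesgue decomposition is $Eu=\mathcal Eu\,dx+E^su$. For a convex Lipschitz function $f:S\to\mathbb R$, define the measure
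$$
f(Eu)=f(\mathcal Eu)\,dx+f^\infty\Big(\frac{dE^su}{d|E^su|}\Big)|E^su|,\qquad f^\infty(X)=\lim_{t\to\infty}\frac{f(tX)}t .
$$
We call $u$ a *local minimiser* if
$$
\int_Bf(Eu)\le\int_Bf(E(u+\varphi))\tag{1}
$$
for every ball $B\Subset\Omega$ and every $\varphi\in BD(\Omega)$ with compact support in $B$. Local BD-minimisers in the sense of [G1] satisfy (1), because the boundary term in that definition vanishes for these competitors.

**Theorem 1.** *Let $f:S\to\mathbb R$ be convex with $|f(X)|\le c(1+|X|)$, and let $u\in BD(\Omega)$ be a local minimiser. Suppose that $f$ is $C^2$ near $z\in S$, that $f''(z)$ is positive definite, and that $x_0\in\Omega$ satisfies*
$$
\lim_{r\to0}\ r^{-n}\Big(\int_{B_r(x_0)}|\mathcal Eu-z|\,dx+|E^su|(B_r(x_0))\Big)=0.\tag{2}
$$
*Then there is a neighbourhood $U$ of $x_0$ such that $u\in C^{1,\alpha}(U;\mathbb R^n)$ for all $0<\alpha<1$.*

**Theorem 2.** *Let $1<p<\infty$, and let $f$ be convex with $c_1|X|^p\le f(X)\le c_2(1+|X|^p)$, where $c_1>0$. Let $u\in W^{1,p}(\Omega;\mathbb R^n)$ minimise $\int f(\varepsilon u)\,dx$ under compactly supported $W^{1,p}$ variations. Suppose that $f$ is $C^2$ near $z$, that $f''(z)$ is positive definite, and that $r^{-n}\int_{B_r(x_0)}|\varepsilon u-z|^p\,dx\to0$ as $r\to0$. Then the conclusion of Theorem 1 holds.*

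If $f$ is $C^2$ with positive definite Hessian everywhere, Lebesgue's differentiation theorem shows that these results apply at almost every $x_0$. Then $u$ is locally $C^{1,\alpha}$ on an open set of full measure. Thus Theorems 1 and 2 contain Theorems 1.1 and 1.2 of [G1], as well as its sharper Theorem 4.11.

### Previous proofs

For full gradients these results are due to Anzellotti and Giaquinta [AG]. The BD case does not reduce to theirs, since Korn's inequality fails in $L^1$. It is due to Gmeineder [G1]; see [G2] for the published treatment. The proof in [G1] mollifies $u$ at a scale depending on the excess and compares the result with the solution of a linear Dirichlet problem. It uses Schauder estimates, a selection of good annuli, convolution-type Poincaré inequalities, and Korn's inequality in Campanato spaces.

Later work on strongly quasiconvex integrands combines a Caccioppoli inequality with harmonic approximation.

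* Gmeineder and Kristensen [GK] treat BV, and Gmeineder [G3] treats BD. Extensions to other elliptic operators are in [BK, F]. The BD proof assumes $f\in C^{2,1}_{\rm loc}$. It uses a fractional Sobolev embedding, a Fubini theorem to select good spheres, and the $L^p$ theory of the Dirichlet problem.
* Bärlin, Gmeineder, Irving and Kristensen [BGIK] give a direct harmonic approximation for full gradients and $p>1$. It uses duality, Sobolev's inequality and $L^p$ estimates up to the boundary.
* Irving, Li and Raiţă [ILR] treat $C^2$ integrands of linear growth and all constant rank operators. They use $A$-harmonic approximation and a new modular Poincaré–Sobolev inequality.

These later theorems assume strong quasiconvexity at every matrix, so as stated they do not contain Theorem 1. Their methods are nevertheless the natural alternative to that of [G1].

### What is new

The contribution is the proof. One pointwise inequality, Lemma 3(a), does the work of both the harmonic approximation lemma and the Poincaré–Sobolev inequality. The comparison map is an explicit convolution and is not required to solve any equation.

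Consequently we solve no boundary value problem and take no blow-up limit. We need no traces, singular integrals, Schauder estimates, Korn or Sobolev inequalities, Reshetnyak theorems, or hole-filling iteration. Beyond calculus and basic measure and distribution theory, the only tools are the Fourier transform and Young's convolution inequality. Even the Poincaré inequality on BD and the Campanato criterion are proved where needed, in a few lines each.

Several ingredients are classical. The scheme of Caccioppoli inequality, linearisation and iteration follows Evans [E]. Estimating the approximation error by duality appears in [GK, BGIK]. Cutting off a fundamental solution is the usual parametrix construction. The convexity trick in Lemma 4 is familiar from local boundedness proofs such as [CMM].

### Conventions

Put $A=f''(z)$, a positive definite symmetric linear map on $S$, and put
$$q=1+\tfrac1n\in(1,2).$$
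Constants $C$ depend only on $n$, $f$ and $z$. We write $B_r=B_r(0)$. Functions and measures on $B_1$ are extended by zero in convolutions.

## 2. The pointwise inequality

This section does not use minimality.

**Lemma 3.** *There is a nonnegative $k\in L^1\cap L^q(\mathbb R^n)$, depending only on $A$, such that every $w\in BD(B_1)$ admits a smooth map $h$ with the following properties.*

**(a)** *If $m$ is a finite nonnegative measure on $B_1$ and*
$$
\int A\varepsilon\varphi\cdot dEw\le\int|\varepsilon\varphi|\,dm\qquad\text{for all }\varphi\in C_c^\infty(B_1;\mathbb R^n),\tag{3}
$$
*then $|w-h|\le k*m$ almost everywhere in $B_{1/2}$.*

**(b)** *The affine map $b(x)=h(0)+Dh(0)x$ satisfies*
$$|h(x)-b(x)|\le C|x|^2\,|Ew|(B_1)\qquad\text{for }x\in B_{1/2}.$$

**(c)** $\displaystyle\int_{B_{1/2}}|w-b|\,dx+|\varepsilon b|\le C|Ew|(B_1)$.

*Proof.* **The kernel.** Let $L\varphi=-\operatorname{div}(A\varepsilon\varphi)$, acting on matrix-valued functions column by column. Its Fourier symbol is a symmetric matrix $M(\xi)$, quadratic in $\xi$, with
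$$
M(\xi)v\cdot v=A(v\odot\xi)\cdot(v\odot\xi)\ge C^{-1}|v|^2|\xi|^2 .
$$
Here we used $|v\odot\xi|^2\ge\frac12|v|^2|\xi|^2$. Repeated use of the formula $\partial e^{-M}=-\int_0^1e^{-sM}(\partial M)e^{-(1-s)M}ds$ shows that $e^{-M}$ is a Schwartz function. It is real and even, so it is the Fourier transform of a real matrix-valued Schwartz function $H$. Set
$$
H_t(x)=t^{-n/2}H(x/\sqrt t),\qquad\Gamma=\int_0^1H_t\,dt .
$$
By scaling, $\|H_t\|_{W^{1,q}}\le Ct^{-\frac12-\frac n{2(n+1)}}$ for $t\le1$. This is integrable, so $\Gamma\in W^{1,q}$. Also $\Gamma$ is smooth away from $0$, since outside any neighbourhood of $0$ each derivative of $H_t$ is bounded uniformly in $t\le 1$. The identity $M\int_0^1e^{-tM}dt=I-e^{-M}$ says that $L\Gamma=\delta_0I-H$.

Choose $\chi\in C_c^\infty(B_{1/2})$ equal to $1$ near $0$, and put $P=\chi\Gamma$. Then
$$
LP=\delta_0I-\psi\qquad\text{for some }\psi\in C_c^\infty(B_{1/2};\mathbb R^{n\times n}).
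$$
Define
$$
k(x)=|DP(-x)|,\qquad h(x)=\int_{B_1}\psi(y-x)^Tw(y)\,dy .
$$

**(a)** Let $\gamma\in C_c^\infty(B_{1/2};\mathbb R^n)$. Then $\varphi=P*\gamma$ belongs to $C_c^\infty(B_1;\mathbb R^n)$, with $L\varphi=\gamma-\psi*\gamma$ and $|\varepsilon\varphi|\le|DP|*|\gamma|$. By (3) and Fubini's theorem,
$$
\int(w-h)\cdot\gamma\,dx=\int w\cdot L\varphi\,dx=\int A\varepsilon\varphi\cdot dEw\le\int|\gamma|\,(k*m)\,dx .
$$
Since $\gamma$ is arbitrary, (a) follows.

**(b)** In the sense of distributions,
$$
\partial_i\partial_jw_l=\partial_i(Ew)_{jl}+\partial_j(Ew)_{il}-\partial_l(Ew)_{ij}.
$$
Hence in $B_{1/2}$ each entry of $D^2h$ is a linear combination of convolutions of entries of $Ew$ with first derivatives of $\psi(-\,\cdot)$. So $|D^2h|\le C|Ew|(B_1)$ there, and Taylor's formula gives (b).

**(c)** The measure $m=|A||Ew|$ always satisfies (3). Thus (a) and (b) give the bound on $\int_{B_{1/2}}|w-b|\,dx$. For a fixed $\eta\in C_c^\infty(B_{1/2})$ with $\int\eta\,dx=1$, integration by parts gives
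$$
\varepsilon b=\int\eta\,dEw+\int(w-b)\odot\nabla\eta\,dx .
$$
This bounds $|\varepsilon b|$. ∎

## 3. The Caccioppoli inequality

Let $f,z,u$ be as in Theorem 1. Put $V(t)=\min\{t^2,t\}$ for $t\ge0$, and $V(X)=V(|X|)$ for vectors and matrices. The function $V$ is increasing. For $K\ge1$ it satisfies
$$
V(Kt)\le K^2V(t),\qquad V(t+t')\le4V(t)+4V(t'),\qquad V(t)\le\min\{t^2,t^q\}.\tag{4}
$$
For $\zeta\in S$ define the excess
$$
\Phi(x,r,\zeta)=r^{-n}\Big(\int_{B_r(x)}V(\mathcal Eu-\zeta)\,dy+|E^su|(B_r(x))\Big).
$$
If $0<\lambda\le1$, then $t\le\lambda+V(t)/\lambda$ for all $t\ge 0$. Therefore
$$
\Phi(x,r,\zeta)\le\lambda^2\quad\Longrightarrow\quad|Eu-\zeta\,dy|(B_r(x))\le C\lambda r^n.\tag{5}
$$

Fix $\rho\in(0,1]$ such that $f$ is $C^2$, with positive definite Hessian, on a neighbourhood of $\{|X-z|\le2\rho\}$. For $|\zeta-z|\le\rho$ set
$$
f_\zeta(X)=f(\zeta+X)-f(\zeta)-f'(\zeta)\cdot X .
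$$
Then
$$
\operatorname{Lip}f_\zeta\le C,\qquad C^{-1}V\le f_\zeta\le CV,\qquad f_\zeta^\infty(X)\ge C^{-1}|X|.\tag{6}
$$
Indeed, a convex function of linear growth is Lipschitz. For $|X|\le\rho$, the two-sided bound follows from Taylor's formula. For $|X|\ge\rho$, the upper bound follows from the Lipschitz bound. The lower bounds follow from convexity and $f_\zeta(0)=0$, which give
$$
f_\zeta(X)\ge\frac{|X|}\rho\,f_\zeta\Big(\frac{\rho X}{|X|}\Big)\ge C^{-1}|X|.
$$

If $a$ is affine and $\varepsilon a=\zeta$, then $u-a$ is a local minimiser for $f_\zeta$. This is because $E\varphi(B)=0$ in (1), so the affine terms in $f_\zeta$ contribute equally to both sides.

**Lemma 4.** *Let $B_{2r}(x)\Subset\Omega$, and let $a$ be affine with $|\varepsilon a-z|\le\rho$. Then*
$$
\Phi(x,r,\varepsilon a)\le Cr^{-n}\int_{B_{2r}(x)}V\Big(\frac{u-a}r\Big)dy .
$$

*Proof.* Put $B=B_{2r}(x)$, $\zeta=\varepsilon a$ and $w=u-a$. Choose $\eta\in C_c^\infty(B;[0,1])$ with $\eta=1$ on $B_r(x)$ and $|\nabla\eta|\le2/r$. The competitor $v=(1-\eta^2)w$ has $E^sv=(1-\eta^2)E^sw$. Where $\eta=0$ we have $\mathcal Ev=\mathcal Ew$. Where $\eta>0$,
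$$
\mathcal Ev=(1-\eta^2)\,\mathcal Ew+\eta^2\Big(-\frac2\eta\,w\odot\nabla\eta\Big).
$$
Convexity, (6) and the inequality $\eta^2V(t/\eta)\le V(t)$ give
$$f_\zeta(\mathcal Ev)\le(1-\eta^2)f_\zeta(\mathcal Ew)+CV(w/r).$$
By minimality,
$$
\int_Bf_\zeta(Ew)\le\int_Bf_\zeta(Ev)\le\int_B(1-\eta^2)f_\zeta(Ew)+C\int_BV(w/r)\,dy .
$$
Thus $\int_B\eta^2f_\zeta(Ew)\le C\int_BV(w/r)\,dy$. The lower bounds in (6) finish the proof. ∎

## 4. Excess decay

**Proposition 5.** *There is a constant $C_0$ such that, for each $\alpha\in(0,1)$, there are $\theta,\delta,\lambda_0\in(0,1)$ with the following property. If $B_r(x)\Subset\Omega$, $|\zeta-z|\le\delta$, $0<\lambda\le\lambda_0$ and $\Phi(x,r,\zeta)\le\lambda^2$, then some $\zeta'\in S$ satisfies*
$$
|\zeta'-\zeta|\le C_0\lambda,\qquad\Phi(x,\theta r,\zeta')\le(\theta^\alpha\lambda)^2 .
$$

*Proof.* Replacing $u$ by $r^{-1}u(x+r\,\cdot)$, we may assume $x=0$ and $r=1$. The parameters $\theta\le\frac14$, $\delta\le\rho/2$ and $\lambda_0<1$ will be chosen at the end. No constant $C$ depends on them.

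Put $w(y)=u(y)-\zeta y$. By (5), $|Ew|(B_1)\le C\lambda$. Let $h$ and $b$ be given by Lemma 3.

**Step 1: linearisation.** Set
$$
G=\{y\in B_1:|\mathcal Ew(y)|\le\delta\},\qquad\omega(\delta)=\sup_{|X-z|\le2\delta}|f''(X)-A| .
$$
For $\varphi\in C_c^\infty(B_1;\mathbb R^n)$, compare the $f_\zeta$-energies of $w$ and $w-t\varphi$. Their singular parts agree. Divide by $t$ and let $t\downarrow0$, using dominated convergence on $G$ and the Lipschitz bound off $G$. This gives
$$
\int_Gf_\zeta'(\mathcal Ew)\cdot\varepsilon\varphi\,dy\le C\int_{B_1\setminus G}|\varepsilon\varphi|\,dy .
$$
On $G$ we have $|f_\zeta'(\mathcal Ew)-A\mathcal Ew|\le\omega(\delta)|\mathcal Ew|$. Hence (3) holds with $m=g\,dy+\nu$, where, on $B_1$,
$$
g=\omega(\delta)|\mathcal Ew|\,1_G,\qquad\nu=C(1+|\mathcal Ew|)\,1_{B_1\setminus G}\,dy+C|E^sw| .
$$
Now $t^2=V(t)$ for $t\le\delta$, and $1+t\le2\delta^{-2}V(t)$ for $t>\delta$. Therefore
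$$
\|g\|_{L^2}\le\omega(\delta)\lambda,\qquad\nu(B_1)\le C\delta^{-2}\lambda^2.\tag{7}
$$

**Step 2: approximation.** By Lemma 3(a) and (4),
$$
V(w-h)\le C(k*g)^2+C(k*\nu)^q\qquad\text{a.e. in }B_{1/2}.\tag{8}
$$
Young's inequality gives $\|k*g\|_{L^2}\le\|k\|_{L^1}\|g\|_{L^2}$ and $\|k*\nu\|_{L^q}\le\|k\|_{L^q}\,\nu(B_1)$. Since $2q=2+2/n$, it follows from (7) that
$$
\int_{B_{1/2}}V(w-h)\,dy\le C\lambda^2\big(\omega(\delta)^2+\delta^{-2q}\lambda^{2/n}\big).\tag{9}
$$

**Step 3: decay.** Put $\zeta'=\zeta+\varepsilon b$. Lemma 3(c) gives $|\zeta'-\zeta|\le C_0\lambda$ with $C_0=C_0(n,f,z)$. We require $C_0\lambda_0\le\rho/2$, so that $|\zeta'-z|\le\rho$.

By Lemma 3(b), $|h-b|\le C\lambda\theta^2$ on $B_{2\theta}$. Apply Lemma 4 with $a(y)=\zeta y+b(y)$, and then use (4) and (9):
$$
\begin{aligned}
\Phi(0,\theta,\zeta')&\le C\theta^{-n}\int_{B_{2\theta}}\Big[V\Big(\frac{h-b}\theta\Big)+V\Big(\frac{w-h}\theta\Big)\Big]dy\\
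&\le\lambda^2\Big(C\theta^2+C\theta^{-n-2}\omega(\delta)^2+C\theta^{-n-2}\delta^{-2q}\lambda_0^{2/n}\Big).
\end{aligned}\tag{10}
$$
Choose first $\theta$, then $\delta$, then $\lambda_0$, so that each of the three terms in parentheses is at most $\theta^{2\alpha}/3$. This is possible because $\alpha<1$ and $\omega(\delta)\to0$ as $\delta\to0$. ∎

## 5. Proof of Theorem 1

**Iteration.** Fix $\alpha\in(0,1)$ and take $\theta,\delta,\lambda_0$ from Proposition 5. Choose $\lambda\in(0,\lambda_0]$ with $C_0\lambda\le(1-\theta^\alpha)\delta$. By (2) and $V(t)\le t$, there is $R>0$ such that
$$B_{2R}(x_0)\Subset\Omega,\qquad 2^n\Phi(x_0,2R,z)\le\lambda^2.$$
Then $\Phi(x,R,z)\le\lambda^2$ for every $x\in B_R(x_0)$. Starting from $\zeta_0=z$, Proposition 5 inductively gives matrices $\zeta_j=\zeta_j(x)$ with
$$
\Phi(x,\theta^jR,\zeta_j)\le(\theta^{j\alpha}\lambda)^2,\qquad|\zeta_j-z|\le C_0\lambda\sum_{0\le i<j}\theta^{i\alpha}\le\delta .
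$$

Below, $N$ denotes constants independent of $x$ and $r$. For $0<r\le R/2$, choose $j$ with $\theta^{j+1}R<2r\le\theta^jR$. By (5),
$$|Eu-\zeta_j\,dy|(B_{2r}(x))\le Nr^{n+\alpha}.$$
Apply Lemma 3(c), rescaled to $B_{2r}(x)$, to $u(y)-\zeta_jy$. We obtain an affine map $a_{x,r}$ with
$$
\int_{B_r(x)}|u-a_{x,r}|\,dy\le Nr^{n+1+\alpha}.\tag{11}
$$

**Hölder continuity of the full gradient.** Estimate (11) is Campanato's criterion [C] for $C^{1,\alpha}$. We include its proof. Let $\phi$ be an even mollifier supported in $B_1$, and put $\phi_r=r^{-n}\phi(\cdot/r)$ and $u_r=\phi_r*u$.

Convolution with $\phi_r$ fixes affine maps. Hence the kernels $D^2\phi_r$ and $\partial_rD\phi_r$ annihilate them. Both kernels are supported in $B_r$ and bounded by $Cr^{-n-2}$, so (11) gives
$$
|D^2u_r|+|\partial_rDu_r|\le Nr^{\alpha-1}\qquad\text{in }B_R(x_0).
$$
Integrating in $r$ shows that $Du_r$ converges uniformly as $r\to0$. Thus $u$ has a $C^1$ representative in $B_R(x_0)$, and $|Du-Du_r|\le Nr^\alpha$ there. For distinct $x,y\in B_{R/4}(x_0)$, take $r=|x-y|$ to get
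$$
|Du(x)-Du(y)|\le2Nr^\alpha+r\sup_{B_R(x_0)}|D^2u_r|\le3N|x-y|^\alpha .
$$

**One neighbourhood for all exponents.** The case $\alpha=\frac12$ shows that $u$ is $C^1$ near $x_0$, and (2) gives $\varepsilon u(x_0)=z$. Choose a ball $U$ about $x_0$ such that $u$ is $C^1$ near $\overline U$ and $|\varepsilon u-z|<\rho$ on $\overline U$.

Every $x\in\overline U$ then satisfies the hypotheses of the theorem, with $\varepsilon u(x)$ in place of $z$. So for each $\alpha<1$, the map $u$ is $C^{1,\alpha}$ near every point of $\overline U$. A finite covering gives $u\in C^{1,\alpha}(\overline U;\mathbb R^n)$. ∎

## 6. Proof of Theorem 2

Now $E^su=0$. Redefine $V(t)=t^2$ for $t\le1$ and $V(t)=t^p$ for $t\ge1$, and put $s=\max\{2,p\}$. For $K\ge1$ we have
$$V(Kt)\le K^sV(t),\qquad V(t+t')\le2^s\big(V(t)+V(t')\big).$$
Lemma 3 and implication (5) are unchanged. The other steps change as follows.

**The integrand.** We still have $C^{-1}V\le f_\zeta\le CV$. The argument for (6) proves this on bounded sets, and the growth assumption proves it for large $|X|$. Convexity and the growth assumption replace the Lipschitz bound by
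$$
|f_\zeta(X)-f_\zeta(Y)|\le C(1+|X|+|Y|)^{p-1}|X-Y| .
$$

**Lemma 4.** Use the competitor $(1-\eta^s)w$ and the inequality $\eta^sV(t/\eta)\le V(t)$. The proof is otherwise identical.

**Step 1 of Proposition 5.** Off $G$, the difference quotients are bounded by $C(1+|\varepsilon w|)^{p-1}|\varepsilon\varphi|$ for small $t$. So (3) and (7) hold with the same $g$ and with
$$
\nu=C(1+|\varepsilon w|^p)\,1_{B_1\setminus G}\,dy,\qquad C\ge1 .
$$

**Step 2.** We check (8). Put $d=|w-h|$. Where $d\le1$, the new and old values of $V(d)$ agree, so the old argument applies. Where $d>1$, use Lemma 3(a) once more, with $m=|A||\varepsilon w|\,dy$:
$$
d\le|A|\,\|k\|_{L^1}\,\delta+|A|\,k*\big(|\varepsilon w|\,1_{B_1\setminus G}\big).
$$
We require $|A|\,\|k\|_{L^1}\delta\le\frac12$, so the first term can be absorbed on the left. Hölder's inequality then gives $d^p\le C\,k*\nu$. Since $d>1$,
$$V(d)=d^p\le d^{pq}\le C(k*\nu)^q.$$
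Thus (8) holds, and so does (9).

**Step 3 and the conclusion.** Since $\lambda\theta\le1$, we have $V(C\lambda\theta)\le C\lambda^2\theta^2$. So (10) holds with $\theta^{-n-s}$ in place of $\theta^{-n-2}$, and Proposition 5 follows. Finally, $V(t)\le t+t^p$ and Hölder's inequality give $\Phi(x_0,r,z)\to0$. Section 5 now applies without further change. ∎

**Remark.** Replacing $\varepsilon$ by $D$ and $\odot$ by $\otimes$ throughout proves the full gradient theorems of [AG], for maps with any number of components. The identity for second derivatives in Lemma 3(b) is then unnecessary.
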